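# Electrified thin films: entropy estimates, contact-line pinning, and global existence below the critical exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Imbert and Mellet constructed non-negative weak solutions of the electrified thin-film equation for mobility exponents $n>1$. We construct solutions for all $n>0$ that also satisfy the α-entropy estimates. They have zero contact angle for $n<3$ and finite speed of propagation for $1<n<3$. For $n\ge3$, which includes the no-slip case $n=3$, their support does not expand. For $3\le n<4$ this appears to be new even without an electric field. For $n\le3$ we also confirm the prediction of Imbert and Mellet that the equation with coefficients $u^n$ and $u^m$ has global solutions when $n\le m<n+1$, assuming finite initial entropy if $n=3$.

## 1. Introduction

Let $\mathbb T=\mathbb R/2\mathbb Z$, $\Lambda=(-\partial_x^2)^{1/2}$ and $\lambda\in\mathbb R$. We study

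$$u_t+J_x=0,\qquad J=f(u)u_{xxx}+\lambda g(u)\Lambda u_x,\qquad u(0)=u_0\ge0.\tag{1}$$

For $f=g=u^3$ and $\lambda>0$ this is the model of Tseluiko and Papageorgiou [TP] without gravity. On even functions, $-\Lambda$ is the operator $I$ of Imbert and Mellet [IM], and (1) is their Neumann problem on $(0,1)$. Our constructions preserve evenness, so they cover that problem.

We assume, for some $n>0$:

**(F)** $f$ is continuous on $[0,\infty)$ and positive on $(0,\infty)$, and $cs^n\le f(s)\le Cs^n$ on $[0,1]$.

A *weak solution* is a continuous function $u\ge0$ with $u(0)=u_0$, bounded in $H^1(\mathbb T)$ on bounded time intervals, such that:

- $u_{xxx}$ and $\Lambda u_x$ belong to $L^2_{\rm loc}(P)$, where $P=\{t>0,\ u>0\}$;
- the flux $J$, extended by zero outside $P$, belongs to $L^2((0,T)\times\mathbb T)$ for each $T$;
- $u_t+J_x=0$ in distributions.

Weak solutions conserve mass. Set

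$$\mathcal E(u)=\frac12\int(u_x^2-\lambda u\Lambda u),\qquad G_\gamma(s)=\int_1^s(s-r)\frac{r^\gamma}{f(r)}\,dr,$$

$$a_\gamma=\int_{\{u>0\}}u^\gamma u_{xx}^2,\qquad b_\gamma=\int_{\{u>0\}}u^{\gamma-2}u_x^4,\qquad X_\gamma(u)=a_\gamma+b_\gamma .$$

The functions $G_\gamma\ge0$ are the α-entropies, with $\alpha=\gamma+1-n$. Note that $G_\gamma(0)<\infty$ exactly when $\gamma>n-2$.

### Previous results

For $g=f\in C^1$, $\lambda=1$ and $n>1$, Imbert and Mellet [IM, Theorems 1 and 2] construct non-negative solutions satisfying the energy inequality. If $\int G_0(u_0)<\infty$, these lie in $L^2_tH^2_x$ and satisfy the entropy inequality for $\gamma=0$. They leave open α-entropy estimates, local estimates and propagation properties. For $f=u^n$ and $g=u^m$, they predict from scaling that blow-up requires $m\ge n+1$. I know of no later improvement of these results for (1).

More is known for related equations.

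- For $\lambda=0$, the α-entropy estimates are proved in [BBD, BP1]. Finite speed of propagation for $n<3$ is proved in [B1, HS].
- For $\lambda=0$ and $n\ge4$, the support is constant [BF, BBD]. This is conjectured for all $n\ge3$; see [DF, §1.1] and [KV, Conjecture 3.1]. For $n=3$, [KV] proves it under assumptions on the profile at the contact line, and [GO, DM] study the apparent support as the slip length vanishes.
- Fractional thin-film equations, where the nonlocal term is the leading, stabilizing one, are treated in [DLST, ST].
- The two-exponent problem with a *local* destabilizing term is treated in [BP2] using a Lyapunov functional. No such functional is known for (1) when $m\ne n$.

### New results

**Theorem 1.** *Let $g=f$ satisfy (F) with any $n>0$, and let $0\le u_0\in H^1(\mathbb T)$. There is a global weak solution, bounded in $H^1$ uniformly in time, with the following properties for all $t\ge0$.*

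**(a)** *The energy inequality holds:*
$$\mathcal E(u(t))+\int_0^t\!\!\int_{\{u>0\}}\frac{J^2}{f(u)}\le\mathcal E(u_0).\tag{2}$$

**(b)** *For every $\gamma\in(-\frac12,1)$ with $\int G_\gamma(u_0)<\infty$,*
$$\int G_\gamma(u(t))+c_\gamma\int_0^tX_\gamma(u)\le\int G_\gamma(u_0)+C_\gamma t.\tag{3}$$
*If such a $\gamma$ exists, as it always does for $n<3$, then $u(t)\in C^1(\mathbb T)$ for a.e. $t$. Thus the contact angle is zero.*

**(c)** *If $1<n<3$, there are $C,\theta>0$, independent of $t$, such that*
$$\operatorname{supp}u(t)\subset\{x:\operatorname{dist}(x,\operatorname{supp}u_0)\le Ct^\theta\}.$$

**(d)** *If $n\ge3$, then $\operatorname{supp}u(t)\subset\operatorname{supp}u_0$.*

**(e)** *If $n\ge2$, $f\in C^1(0,\infty)$ and $|sf'(s)|\le Cf(s)$ on $(0,1]$, then $\operatorname{supp}u_0\subset\operatorname{supp}u(t)$.*

*In particular, for $f=u^n$ with $n\ge3$, the support is constant in time.*

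Under the hypotheses of [IM, Theorem 1], this solution also satisfies the exact entropy inequality and the twice-integrated weak formulation stated there (see §4).

Part (d) is not tied to our construction. The next theorem applies, in particular, to the solutions of [IM, Theorem 2].

**Theorem 2.** *Let $g=f$ satisfy (F) with $n\ge3$, and let $0\le u_0\in H^1$. Along a sequence $\varepsilon\to0$, let $u_\varepsilon\in L^2(0,T;H^2)$ be any weak solutions on $[0,T]$ with data $u_0+\varepsilon$ that satisfy the energy inequality. If $u_\varepsilon\to u$ uniformly, then $\operatorname{supp}u(t)\subset\operatorname{supp}u_0$ for all $t\le T$.*

**Theorem 3.** *Let $f=u^n$, $g=u^m$ and $0\le u_0\in H^1$. Equation (1) has a global weak solution in each of the following cases:*

1. *$0<n<3$ and $\max\{\frac n2,\frac{5n-2}6\}\le m<n+1$;*
2. *$0<n<3$, $m=n+1$ and $|\lambda|\int u_0\le c(n)$, for a constant $c(n)>0$;*
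3. *$n=3$, $\frac94\le m<4$ and $\int u_0^{-1}<\infty$.*

*In these cases no smooth positive solution blows up in $H^1$ in finite time.*

We do not prove pinning for arbitrary finite-dissipation weak solutions, only for those in Theorems 1 and 2. We do not treat the two-exponent problem for $n>3$, and we do not claim that $\theta$ is optimal.

There are two main new tools. Lemma 1 bounds the nonlocal term with the film height as a weight, although this weight may vanish. Proposition 6 shows that suitably chosen fluid particles at the ends of a dry interval hardly move.

Throughout we assume $u_0\not\equiv0$, the other case being trivial.

## 2. Functional inequalities

For smooth periodic $z$ we have $\|\Lambda z\|_2=\|z_x\|_2$ and
$$\Lambda z(x)=\frac1\pi\,{\rm p.v.}\!\int_{\mathbb R}\frac{z(x)-z(y)}{(x-y)^2}\,dy.$$
Differentiating this formula gives
$$|\Lambda z_x(x)|\le d^{-2}\operatorname{osc}z\qquad\text{if $z$ is constant on }(x-d,x+d).\tag{4}$$

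**Lemma 1.** *For $\kappa\ge0$ and $0\le u\in C^\infty(\mathbb T)$,*
$$\int u^\kappa|\Lambda u_x|^2\le C_\kappa X_\kappa(u).$$

*Proof.* The case $\kappa=0$ is Plancherel's identity. For $\kappa>0$ it suffices to prove, for every $h>0$,
$$\int_{\{u>3h\}}|\Lambda u_x|^2\le C\int_{\{u>h\}}(u_{xx}^2+u^{-2}u_x^4),\tag{5}$$
and then to integrate against $h^{\kappa-1}dh$.

Fix a smooth nondecreasing function $\beta$ with $\beta(s)=s$ for $s\le1$ and $\beta$ constant for $s\ge2$. Put $w=h\beta(u/h)$. The function $(u-w)_{xx}$ vanishes on $\{u\le h\}$, and elsewhere it is bounded by $C(|u_{xx}|+u_x^2/u)$. Hence $\|\Lambda(u-w)_x\|_2^2$ is bounded by the right side of (5).

The function $w$ is constant on $U=\{u>2h\}$. If $U=\mathbb T$, we are done. Otherwise let $d(x)=\operatorname{dist}(x,\mathbb T\setminus U)$. By (4), $|\Lambda w_x|\le Chd^{-2}$ on $U$.

The function $z=\min(u-2h,h)$ vanishes on $\partial U$ and equals $h$ on $\{u>3h\}$. Hardy's inequality on each component of $U$ gives
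$$\int_{\{u>3h\}}|\Lambda w_x|^2\le\frac C{h^2}\int_U\frac{z^4}{d^4}\le\frac C{h^2}\int_Uz_x^4\le C\int_{\{2h<u<3h\}}u^{-2}u_x^4.\qquad\square$$

To keep approximate solutions positive we use a singular potential, as in [BGW]. For $\sigma\ge0$ and smooth $u>0$, put
$$W(s)=\sigma s^{-2},\qquad q=u_{xx}-W'(u),\qquad\mathcal F(u)=\int\Big(\frac12u_x^2+W(u)\Big).$$
Since $W$ is convex, we have the pointwise inequality
$$-u_xu_{xxx}\le-u_xq_x.\tag{6}$$

The next two lemmas adapt inequalities of [BBD, BP1] and [B2]. In them, $u>0$ and $0\le\zeta\le1$ are smooth, and the constants do not depend on $\sigma$.

**Lemma 2.** *For $\gamma\in(-\frac12,1)$ we have $b_\gamma\le9(1-\gamma)^{-2}a_\gamma$ and*
$$-\int u^\gamma u_xu_{xxx}=a_\gamma+\frac{\gamma(1-\gamma)}3b_\gamma\ge c_\gamma X_\gamma.\tag{7}$$
*For every real $\gamma$,*
$$\int\zeta^2u^\gamma u_{xx}^2\le C_\gamma\int\big(\zeta^2u^\gamma|u_xq_x|+\zeta^2u^{\gamma-2}u_x^4+\zeta_x^2u^\gamma u_x^2\big).\tag{8}$$

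*Proof.* Integration by parts gives
$$\int\zeta^2u^\gamma u_{xx}^2=-\int\zeta^2u^\gamma u_xu_{xxx}-\gamma\int\zeta^2u^{\gamma-1}u_x^2u_{xx}-2\int\zeta\zeta_xu^\gamma u_xu_{xx}.$$
With (6) and Young's inequality, this proves (8).

Next,
$$\frac{1-\gamma}3b_\gamma=\int u^{\gamma-1}u_x^2u_{xx}\le\sqrt{a_\gamma b_\gamma}.$$
This gives the bound on $b_\gamma$ and, taking $\zeta=1$ above, the identity in (7). The middle expression in (7) is at least $a_\gamma$ if $\gamma\ge0$, and at least $\frac{1+2\gamma}{1-\gamma}a_\gamma$ if $\gamma<0$. $\square$

**Lemma 3.** *Let $\frac12<n<3$, $\varepsilon\ge0$, $v=u+\varepsilon$ and $\omega=u^2v^{n-2}$. Then*
$$\int\zeta^6\omega u^{-4}u_x^6\le C_n\int\zeta^6\omega q_x^2+C_n\int\zeta_x^6v^{n+2}.$$

*Proof.* Call the three integrals $B,D,N$, in order. Put $\rho=(3-n)/5>0$ and
$$A_1=\int\zeta^6v^{n-2}u_x^2u_{xx}^2,\qquad A_2=\int\zeta^6v^{n-3}u_x^4u_{xx},\qquad A_3=\int\zeta^6v^{n-4}u_x^6.$$
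Integration by parts and Hölder's inequality give
$$A_2=\rho A_3+O(A_3^{5/6}N^{1/6}),$$
$$-\int\zeta^6v^{n-2}u_x^3u_{xxx}=3A_1+(n-2)A_2+O(A_1^{1/2}A_3^{1/3}N^{1/6}).$$
Since $A_1-2\rho A_2+\rho^2A_3\ge0$, we have $A_1\ge\rho^2A_3-CA_3^{5/6}N^{1/6}$. Moreover
$$3\rho^2+(n-2)\rho=\rho(2n-1)/5>0.$$
Young's inequality and (6) therefore yield
$$c(A_1+A_3)\le-\int\zeta^6v^{n-2}u_x^3q_x+CN\le\sqrt{DB}+CN.$$

Now let $\Theta(s)=\int_s^\infty(r+\varepsilon)^{n-2}r^{-2}dr$. For $r\ge s$ we have $1\le\frac{r+\varepsilon}{s+\varepsilon}\le\frac rs$. Since $n<3$, it follows that $\Theta(s)\le C(s+\varepsilon)^{n-2}/s$. Hence
$$B=-\int\zeta^6\Theta(u)_xu_x^5=\int\Theta(u)(\zeta^6u_x^5)_x\le C\sqrt{A_1B}+CB^{5/6}N^{1/6}.$$
Thus $B\le C(A_1+N)\le C\sqrt{DB}+CN$, which proves the lemma. $\square$

## 3. Positive approximations

Let $f_\varepsilon,g_\varepsilon$ be smooth and positive on $(0,\infty)$, and let $\sigma>0$. Consider
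$$u_t+J_x=0,\qquad J=f_\varepsilon(u)q_x+\lambda g_\varepsilon(u)\Lambda u_x,\qquad u(0)=u_{0\varepsilon}.\tag{9}$$
By mollifying $u_0+\frac32\varepsilon$, we choose smooth data with
$$u_0+\varepsilon\le u_{0\varepsilon}\le u_0+2\varepsilon,\qquad u_{0\varepsilon}\to u_0\ \text{ in }H^1.$$
We always take $\varepsilon$ small and $\sigma\le\varepsilon^3$, so that $\int W(u_{0\varepsilon})\le2\varepsilon$.

**Lemma 4.** *Suppose there is $L\ge\mathcal F(u_{0\varepsilon})$ such that every smooth positive solution of (9) on any $[0,T']\subset[0,T]$ satisfies $\mathcal F(u)\le L$. Then (9) has a smooth positive solution on $[0,T]$. It is even if the datum is even.*

*Proof.* If $\mathcal F(u)\le L$ and $x_0$ is a minimum point of $u$, then $u(x)\le u(x_0)+\sqrt{2L|x-x_0|}$ and $\int u^{-2}\le L/\sigma$. Since $1/|x|$ is not integrable at $0$, this bounds $u$ from below. With conservation of mass we obtain $0<c_1\le u\le c_2$, for constants independent of $T'$.

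Modify the coefficients $f_\varepsilon$, $g_\varepsilon$ and $f_\varepsilon W''$ outside $[c_1/2,2c_2]$, so that they are smooth on $\mathbb R$ and constant near $\pm\infty$, and so that $\inf f_\varepsilon>0$. Apply the Fourier–Galerkin method to the modified equation. It preserves mass and evenness, and for $k\ge1$ it gives
$$\frac12\frac d{dt}\|\partial_x^ku\|_2^2=-\int\partial_x^{k+2}u\;\partial_x^{k-1}J.$$
For $k=1$, the right side is at most $C\|u_x\|_2^2$ by interpolation. This bounds the $H^1$ norm on $[0,T]$.

For $k\ge2$, the difference $\partial_x^{k-1}J-f_\varepsilon(u)\partial_x^{k+2}u$ is a sum of products with bounded coefficients. Each product has $r\ge1$ factors, each equal to $\partial_x^{j_i}u$ or its Hilbert transform, with $1\le j_i\le k+1$ and $\sum j_i\le k+2$. Estimate each factor in $L^{2r}$ by the Gagliardo–Nirenberg inequality, using the $H^1$ bound. The product then has $L^2$ norm at most $C\|\partial_x^{k+2}u\|_2^\vartheta$, where
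$$\vartheta=\frac{\sum j_i-(r+1)/2}{k+1}<1.$$
By Young's inequality, every $H^k$ norm is bounded on $[0,T]$.

The Galerkin limit is therefore smooth. While it takes values in $[c_1/2,2c_2]$, it solves (9), and so it takes values in $[c_1,c_2]$. By continuity this holds on all of $[0,T]$. $\square$

**Lemma 5.** *Let $f,g$ be as in Theorem 1 or 3, and let $f_\varepsilon\to f$ and $g_\varepsilon\to g$ uniformly on bounded sets. Let $u_\varepsilon$ be smooth positive solutions of (9) on $[0,1/\varepsilon]$. Assume that for each $T$ and all small $\varepsilon$,*
$$\sup_{t\le T}\|u_\varepsilon\|_{H^1}+\int_0^T\!\!\int\frac{J_\varepsilon^2}{f_\varepsilon(u_\varepsilon)}\le C_T.$$
*Assume also that either $g_\varepsilon=f_\varepsilon$, or $\int_0^T\!\int u_\varepsilon^\kappa|\Lambda u_{\varepsilon,x}|^2\le C_T$ for some fixed $\kappa$. Then a subsequence converges locally uniformly to a global weak solution $u$. Moreover $J_\varepsilon\rightharpoonup J$ in $L^2((0,T)\times\mathbb T)$, and $u_{\varepsilon,xx}\rightharpoonup u_{xx}$ in $L^2_{\rm loc}(P)$.*

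*Proof.* The fluxes are bounded in $L^2$, so $\partial_tu_\varepsilon$ is bounded in $L^2_tH^{-1}_x$. The Aubin–Lions–Simon lemma gives locally uniform convergence along a subsequence. On $\{u=0\}$ we have $f_\varepsilon(u_\varepsilon)\to0$ uniformly, and hence $J_\varepsilon\to0$ in $L^2$ there.

On compact subsets of $P$, the coefficients converge uniformly to positive limits and $W''(u_\varepsilon)\to0$ uniformly. It therefore suffices to bound $\Lambda u_{\varepsilon,x}$ in $L^2_{\rm loc}(P)$. Indeed, this bounds $u_{\varepsilon,xxx}$, and the weak limit of $J_\varepsilon$ is then identified term by term.

Under the second alternative the bound is immediate. Suppose $g_\varepsilon=f_\varepsilon$, and put $p_\varepsilon=u_{\varepsilon,xx}+\lambda\Lambda u_\varepsilon$. Then $\partial_xp_\varepsilon$ is bounded in $L^2_{\rm loc}(P)$, and $p_\varepsilon$ is bounded in $L^\infty_tH^{-1}_x$. By Poincaré's inequality, $p_\varepsilon$ is bounded in $L^2_{\rm loc}(P)$, and hence so is $u_{\varepsilon,xx}$.

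On a small rectangle in $P$, write $u_\varepsilon=\zeta u_\varepsilon+(1-\zeta)u_\varepsilon$, where the spatial cutoff $\zeta$ equals $1$ near the rectangle. Plancherel's identity for the first term and (4) for the second give the required bound. $\square$

## 4. Proof of Theorem 1(a), (b) and (e)

### Construction and energy

Using a partition of unity, choose $\tilde f_\varepsilon\in C^\infty(0,\infty)$ with $|\tilde f_\varepsilon-f|\le\varepsilon f$. If $f\in C^1(0,\infty)$, also arrange that $s|\tilde f_\varepsilon'-f'|\le\varepsilon f$. Put
$$f_\varepsilon(s)=g_\varepsilon(s)=\frac{s^2}{(s+\varepsilon)^2}\,\tilde f_\varepsilon(s+\varepsilon).$$
From now on $u$ denotes an approximate solution and $u_*$ denotes the limit.

Smooth positive solutions of (9) satisfy
$$\frac d{dt}\Big(\mathcal E(u)+\int W(u)\Big)=-\int\frac{J^2}{f_\varepsilon(u)}.\tag{10}$$
As in [IM, Lemma 1], interpolation gives $|\lambda|\int u\Lambda u\le\frac12\|u_x\|_2^2+C\|u\|_1^2$. Hence
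$$\mathcal F(u(t))+\int_0^t\!\!\int\frac{J^2}{f_\varepsilon(u)}\le C,\qquad u\le A,\tag{11}$$
with $C$ and $A\ge1$ independent of $t,\varepsilon,\sigma$. Lemma 4 provides a solution on $[0,1/\varepsilon]$. Uniformly in $\varepsilon$,
$$f_\varepsilon(s)\asymp s^2(s+\varepsilon)^{n-2}\qquad(0<s\le A).\tag{12}$$

Define $G_{\gamma,\varepsilon}$ like $G_\gamma$, with $f_\varepsilon$ in place of $f$. Then
$$\frac d{dt}\int G_{\gamma,\varepsilon}(u)=\int u^\gamma u_xu_{xxx}-\int u^\gamma W''(u)u_x^2+\lambda\int u^\gamma u_x\Lambda u_x.\tag{13}$$
For $\gamma\ge0$, Lemma 1 and (11) bound the last integral in absolute value by $CX_\gamma^{1/2}$. For $-\frac12<\gamma<0$, it is bounded by
$$\|u_{xx}\|_2\,b_\gamma^{1/4}\Big(\int u^{3\gamma+2}\Big)^{1/4}\le CX_\gamma^{3/4}.$$
By (7), for every $\gamma\in(-\frac12,1)$,
$$\int G_{\gamma,\varepsilon}(u(t))+c_\gamma\int_0^tX_\gamma+\int_0^t\!\!\int u^\gamma W''(u)u_x^2\le\int G_{\gamma,\varepsilon}(u_{0\varepsilon})+C_\gamma t.\tag{14}$$

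We now choose $\sigma$. Here $C_\varepsilon$ denotes constants independent of $\sigma$. For $\gamma=-\frac14$, (14) bounds $\sigma\iint|(u^{-9/8})_x|^2$ by $C_\varepsilon$. Since $\max_xu\ge\varepsilon$, it follows that
$$\int_0^{1/\varepsilon}\|\sigma u^{-9/4}\|_\infty\,dt\le C_\varepsilon,\qquad\text{and hence}\qquad\int_0^{1/\varepsilon}\|W(u)\|_\infty\,dt\le C_\varepsilon\sigma^{1/9}.$$
By (12), $f_\varepsilon W'^2\le C_\varepsilon W^2$, and by (11), $\int W(u)\le C$. We can therefore fix $\sigma=\sigma(\varepsilon)\le\varepsilon^3$ so that
$$\int_0^{1/\varepsilon}\!\!\int f_\varepsilon(u)W'(u)^2\le\varepsilon.\tag{15}$$

Lemma 5 gives a weak solution $u_*$. All limits below are taken along its subsequence. For each $t$, we have $u(t)\to u_*(t)$ weakly in $H^1$ and strongly in $H^{1/2}$. Thus (10) and lower semicontinuity on compact subsets of $P$ give (a).

### Proof of (b)

On $[\varepsilon,A]$ we have $f_\varepsilon\ge cf$, so $G_{\gamma,\varepsilon}(u_{0\varepsilon})\le C(1+G_\gamma(u_0))$. Dominated convergence, first in the integral defining $G_{\gamma,\varepsilon}$ and then in $x$, gives
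$$\int G_{\gamma,\varepsilon}(u_{0\varepsilon})\to\int G_\gamma(u_0).$$
Inequality (3) follows from (14), Fatou's lemma and lower semicontinuity on compact subsets of $P$.

The function $u^{\gamma-1}u_x^3$ vanishes somewhere, and its derivative has $L^1$ norm at most $CX_\gamma$. Hence $|u_x|^3\le CX_\gamma u^{1-\gamma}$. By Fatou's lemma, for a.e. $t$ the numbers $X_\gamma(u(t))$ are bounded along a further subsequence. For such $t$, the function $u_*(t)$ is locally $H^2$ on its positivity set, and
$$|\partial_xu_*|\le C(t)\,u_*^{(1-\gamma)/3}.$$
Thus $u_*(t)\in C^1$. This proves (b).

### Comparison with [IM, Theorem 1]

Suppose $\int G_0(u_0)<\infty$. The approximations are then bounded in $L^2_tH^2_x$, so they converge strongly in $L^2_tH^{3/2}_x$. Passing to the limit in (13) gives
$$\int G_0(u_*(t))+\int_0^t\!\!\int\big(u_{*,xx}^2-\lambda u_{*,x}\Lambda u_{*,x}\big)\le\int G_0(u_0).$$

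Fix a smooth function $0\le\chi\le1$ that equals $0$ on $[0,1]$ and $1$ on $[2,\infty)$. Suppose $f\in C^1([0,\infty))$, and let $\phi$ be a test function. Integrate $\iint\chi(u_*/\eta)J\phi_x$ by parts and let $\eta\to0$. Since $(\chi(s/\eta)f(s))'$ is uniformly bounded on $[0,A]$, dominated convergence gives
$$\iint J\phi_x=-\iint(u_{*,xx}+\lambda\Lambda u_*)\,(f(u_*)\phi_x)_x.$$
These are the entropy inequality and the weak formulation of [IM, Theorem 1].

### Proof of (e)

Let $k=f_\varepsilon G_{0,\varepsilon}'$. By (12) and $n\ge2$, we have $|k(s)|\le Cs$ on $(0,A]$. Since $|sf_\varepsilon'|\le Cf_\varepsilon$, the derivative $k'=1+kf_\varepsilon'/f_\varepsilon$ is bounded.

Take $\psi=\zeta^4$, with $\zeta$ smooth and compactly supported in $\{u_0>0\}$. Then
$$\begin{aligned}\frac d{dt}\int\psi G_{0,\varepsilon}(u)={}&-\int(u_{xx}+\lambda\Lambda u)\big(\psi u_{xx}+\psi_x(1+k')u_x+\psi_{xx}k\big)\\&-\int W''u_x(\psi u_x+\psi_xk).\end{aligned}$$
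We have $|\psi_x|+|\psi_{xx}|\le C\psi^{1/2}$. By Young's inequality, the right side is at most $C\|u\|_{H^1}^2+C\int W''k^2$. This is bounded by (11), because $W''k^2\le CW$.

Fatou's lemma gives $\int\psi G_0(u_*(t))<\infty$. Since $G_0(0)=\infty$, we conclude that $u_*(t)>0$ a.e. on $\{u_0>0\}$. $\square$

## 5. Pinning: proof of Theorem 1(d) and Theorem 2

Put $K=\log(1/\varepsilon)\ge2$. The following statement uses the continuity equation, but not the formula for $J$.

**Proposition 6.** *Fix $n\ge3$, $T>0$ and an interval $[x_-,x_+]$ of length in $(0,2]$. For small $\varepsilon$, let $v\ge\varepsilon$ be continuous on $[0,T]\times\mathbb T$ and solve $v_t+J_x=0$. Assume that $\int v\ge c>0$, that $v(0)\le3\varepsilon$ on $[x_-,x_+]$, and that*
$$\sup_t\|v\|_{H^1}+\iint\frac{J^2}{v^n}\le C,\qquad\iint\frac{v_x^4}v\le CK^2\varepsilon^{3-n}.\tag{16}$$
*Then there are $\Delta_\varepsilon\to0$ such that*
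$$\sup_{t\le T}\int_{x_-+\Delta_\varepsilon}^{x_+-\Delta_\varepsilon}v(t)\,dx\le8\sqrt\varepsilon.$$
*For $n=3$, one can take $\Delta_\varepsilon=C|\log\varepsilon|^{-1/6}$.*

*Proof.* **Particle paths.** Lift $v$ to $\mathbb R$, and choose a continuous function $\mathcal M$ with $\mathcal M_x=v$ and $\mathcal M_t=-J$. Let $Y(t,\cdot)$ be the inverse of $\mathcal M(t,\cdot)$. For $\phi\in C_c(\mathbb R)$ with primitive $\Phi$,
$$\int\phi(\xi)\big(Y(t,\xi)-Y(0,\xi)\big)d\xi=\int_{\mathbb R}\big(\Phi(\mathcal M(0,x))-\Phi(\mathcal M(t,x))\big)dx=\int_0^t\!\!\int_{\mathbb R}\phi(\mathcal M)J.$$
Changing variables by $d\xi=v\,dx$ shows that, for a.e. $\xi$, the path $Y(\cdot,\xi)$ is absolutely continuous with velocity $J/v$.

For $\mu\in[\varepsilon,\sqrt\varepsilon]$, define
$$y_\pm(t)=Y\big(t,\mathcal M(0,x_\pm)\pm\mu\big),\qquad I(t)=[y_-(t),y_+(t)].$$
Then $I(0)\supset[x_-,x_+]$, and $\int_{I(t)}v\le6\varepsilon+2\mu\le8\mu$ for all $t$. For small $\varepsilon$ this is less than the total mass, so $|I(t)|<2$.

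**Choice of the particles.** Set
$$j(\mu)=\sum_\pm\int_0^T\frac{J^2}{v^{n+1}}(t,y_\pm(t))\,dt.$$
The same change of variables and (16) give $\int_\varepsilon^{\sqrt\varepsilon}j\,d\mu\le C$. Since $\int_\varepsilon^{\sqrt\varepsilon}d\mu/\mu=K/2$, we can choose $\mu$, outside the exceptional null set, so that
$$\begin{cases}\mu j(\mu)\le C/K&\text{if $n=3$ or $n\ge4$},\\ \mu j(\mu)\le C\ \text{ and }\ \mu\le2\varepsilon&\text{if }3<n<4.\end{cases}$$

**Height between the particles.** For any interval $I$,
$$\max_Iv^{3/2}\le\Big(\frac1{|I|}\int_Iv\Big)^{3/2}+\frac32\int_Iv^{1/2}|v_x|.\tag{17}$$
Let $\tau\le T$ be maximal such that $|I(t)|\ge(x_+-x_-)/2$ on $[0,\tau]$. Put $Z(t)=\int v_x^4/v$. For $I=I(t)$, the last integral in (17) is at most $CZ^{1/4}\mu^{3/4}$ by Hölder's inequality. It is also at most $C\mu^{1/2}$ by the $H^1$ bound. So, for $t\le\tau$,
$$\max_{I(t)}v\le C\min\{\mu^{1/2}(1+Z)^{1/6},\ \mu^{1/3}\}.$$

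**Displacement.** Let $\Delta=\sum_\pm\int_0^\tau|y_\pm'|\,dt$. By Cauchy–Schwarz,
$$\Delta^2\le2j(\mu)\int_0^\tau\max_{I(t)}v^{n-1}\,dt.$$
For $n\ge4$, the second height bound gives $\Delta^2\le C\mu j(\mu)\le C/K$.

For $3\le n<4$, the first height bound, Hölder's inequality in time and (16) give
$$\Delta^2\le C\,\mu j(\mu)\,\mu^{(n-3)/2}\big(K^2\varepsilon^{3-n}\big)^{(n-1)/6}\le\begin{cases}CK^{-1/3}&\text{if }n=3,\\ CK\varepsilon^{(n-3)(4-n)/6}&\text{if }3<n<4.\end{cases}$$
In every case $\Delta\to0$. Hence $\tau=T$ for small $\varepsilon$, and $I(t)\supset[x_-+\Delta,x_+-\Delta]$ for all $t\le T$. $\square$

**Proof of Theorem 1(d).** We apply the proposition to $v=u+\varepsilon$ on an arbitrary interval where $u_0=0$. The first bound in (16) follows from (11) and (12).

For the second, take $\gamma=1-1/K$ in (13) and integrate the nonlocal term by parts:
$$\frac d{dt}\int G_{\gamma,\varepsilon}(u)\le-a_\gamma-\frac{\gamma(1-\gamma)}3b_\gamma-\lambda\int\Lambda u\,\big(u^\gamma u_{xx}+\gamma u^{\gamma-1}u_x^2\big).\tag{18}$$
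By (11), the last term is at most $C(\sqrt{a_\gamma}+\sqrt{b_\gamma})$, with $C$ independent of $K$. The right side of (18) is therefore at most $-b_\gamma/(12K)+CK$.

For $r\in[\varepsilon,A]$ we have $r^\gamma\le er$ and $f_\varepsilon(r)\ge cr^n$. Hence
$$\int G_{\gamma,\varepsilon}(u_{0\varepsilon})\le C+C\int_\varepsilon^1r^{2-n}dr\le CK\varepsilon^{3-n}.$$
It follows that $\int_0^Tb_\gamma\,dt\le C_TK^2\varepsilon^{3-n}$. Since $\int v_x^4/v\le Ab_\gamma$, this proves (16). By Proposition 6, $u_*(t)$ vanishes on the interval for all $t$. $\square$

**Proof of Theorem 2.** Write $u=u_\varepsilon$ and $v=u+\varepsilon$. The energy inequality and conservation of mass give the first bound in (16). It remains to justify the time-integrated form of (18), with $G_\gamma$ in place of $G_{\gamma,\varepsilon}$.

Let $w_\eta(s)=s^\gamma\chi(s/\eta)$, with $\chi$ as in §4. Define $G^\eta$ like $G_\gamma$, with $w_\eta(r)$ in place of $r^\gamma$. Since $u\in L^2_tH^1_x$ and $u_t\in L^2_tH^{-1}_x$, the chain rule applies to $G^\eta$. For a.e. $t$, the function $w_\eta(u)u_x$ lies in $H^1$ and has compact support in $\{u(t)>0\}$. Integration by parts therefore gives
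$$\Big[\int G^\eta(u)\Big]_0^T=-\iint\Big(w_\eta u_{xx}^2-\frac13w_\eta''u_x^4\Big)-\lambda\iint\Lambda u\,(w_\eta u_{xx}+w_\eta'u_x^2).$$

The bound $b_0\le9a_0$ of Lemma 2 extends to non-negative $H^2$ functions, by adding a constant and letting it decrease to zero. Thus $u_x^2/u\in L^2(P)$. Also $|w_\eta^{(i)}(s)|\le Cs^{\gamma-i}$ for $i\le2$, and $G^\eta\to G_\gamma$ with $0\le G^\eta\le G_\gamma$. We let $\eta\to0$, using dominated convergence on the right and Fatou's lemma on the left. This gives the integrated form of (18), and the preceding proof applies. $\square$

## 6. Finite speed of propagation: proof of Theorem 1(c)

We track local mass and local dissipation together, as [HS, DF] do for $\lambda=0$. Lemma 1 supplies the localization of the nonlocal term.

Let $u$ be the approximation from §4, with $1<n<3$. Put
$$v=u+\varepsilon,\qquad\omega=u^2v^{n-2},\qquad\kappa=\min(n,2)>1.$$
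By (12), $u\le A$ and $\kappa\ge n-1$,
$$f_\varepsilon(u)\asymp\omega\le Cu^\kappa,\qquad u^{3\kappa+2}\omega^{-2}\le v^{3\kappa+2-2n}\le Cv^\kappa.\tag{19}$$

Suppose $u_0=0$ on $I_R=(x_0-R,x_0+R)$, where $R\le1$, and let $T\le1$. Write $\iint_r$ for integration over $(0,T)\times I_r$, and set
$$D(r)=\iint_r\omega\,(q_x^2+|\Lambda u_x|^2),\qquad N(r)=\iint_rv^\kappa,\qquad V(r)=\sup_{t\le T}\int_{I_r}v.$$

These quantities are bounded independently of $\varepsilon,x_0,R,T$. To see this for $D$, choose $\gamma\in(\max(0,n-2),1)$. The initial entropies in (14) are then bounded, and $\omega\le Cu^\gamma$. So Lemma 1 bounds $\iint\omega|\Lambda u_x|^2$, and (11) then bounds $\iint\omega q_x^2$.

Fix $r\le R$ and $\delta>0$ with $r-5\delta\ge R/2$. Put
$$r_i=r-i\delta,\qquad S=D(r)^{2/3}N(r)^{1/3}+N(r).$$
Choose cutoffs $\zeta_i$ supported in $I_{r_{i-1}}$ and equal to $1$ on $I_{r_i}$, with $|\partial_x^k\zeta_i|\le C\delta^{-k}$ for $k\le2$. In this section, $\lesssim$ means an inequality up to a factor $C\delta^{-L}$, with $C,L$ independent of $\varepsilon,x_0,R,T,r,\delta$.

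**Step 1: local derivatives.** Lemma 3 with $\zeta_1$ gives
$$\iint_{r_1}\omega u^{-4}u_x^6\lesssim D(r)+N(r).$$
We have the factorizations
$$u^{\kappa-2}u_x^4=(\omega u^{-4}u_x^6)^{2/3}(u^{3\kappa+2}\omega^{-2})^{1/3},$$
$$u^\kappa|u_xq_x|=(\omega q_x^2)^{1/2}(\omega u^{-4}u_x^6)^{1/6}(u^{3\kappa+2}\omega^{-2})^{1/3}.$$
Also $u^\kappa u_x^2\le u^{\kappa-2}u_x^4+u^{\kappa+2}$. Hölder's inequality, (19), and (8) with $\zeta_2$ give
$$\iint_{r_2}u^\kappa\big(u_{xx}^2+u^{-2}u_x^4+u_x^2+1\big)\lesssim S.\tag{20}$$

**Step 2: the nonlocal term.** Let $z=\zeta_3^2u$. Where $z>0$,
$$z_x^2/z\le2u_x^2/u+C\delta^{-2}u.$$
Hence (20) gives $\int_0^TX_\kappa(z)\,dt\lesssim S$. On $I_{r_4}$ we have $z=u$, and (4) gives $|\Lambda(u-z)_x|\le C\delta^{-2}$ there. Applying Lemma 1 to $z$, we obtain
$$\iint_{r_4}u^\kappa|\Lambda u_x|^2\lesssim S.\tag{21}$$

**Step 3: local energy.** With $\psi=\zeta_5^4$,
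$$\begin{aligned}\frac d{dt}\int\psi\Big(\frac{u_x^2}2+W\Big)&=-\int J\big(\psi q_x+\psi_x(2u_{xx}-W')+\psi_{xx}u_x\big)\\&\le-\frac12\int\psi f_\varepsilon q_x^2+C\delta^{-4}\int_{I_{r_4}}f_\varepsilon\big(|\Lambda u_x|^2+u_{xx}^2+u_x^2+W'^2\big).\end{aligned}$$
The initial local energy tends to $0$ as $\varepsilon\to0$. By (15) and (19)–(21),
$$D(r_5)\lesssim S+o(1).$$

**Step 4: local mass.** Testing the equation with $\zeta_1$ gives
$$V(r_5)\le6\varepsilon+C\delta^{-1}D(r)^{1/2}N(r)^{1/2}\lesssim S+o(1).$$
By (17) and the $H^1$ bound, $v\lesssim V(r)^{1/3}$ on $[0,T]\times I_r$. Therefore
$$N(r)\lesssim TV(r)^{1+3\beta},\qquad\beta=(\kappa-1)/9>0.$$

**Step 5: iteration.** Let $U(r)=\limsup_{\varepsilon\to0}(D(r)+V(r))$, so that $U\le C_0$. Steps 3 and 4 give, for some $C,L>0$,
$$U(r-5\delta)\le C\delta^{-L}T^{1/3}U(r)^{1+\beta}.$$
For $U_k=U\big(\frac R2(1+2^{-k})\big)$ this reads
$$U_{k+1}\le CR^{-L}T^{1/3}2^{kL}U_k^{1+\beta}.$$
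If $R^{-L}T^{1/3}$ is below a fixed constant, induction gives $U_k\le C_02^{-kL/\beta}$. Then $U(R/2)=0$, so $u_*=0$ on $[0,T]\times I_{R/2}$.

Take $T=t$ and $R=Ct^{1/(3L)}$, with $C\ge1$ large. This proves (c) when $R\le1$. When $R>1$ the claim is trivial, because $\mathbb T$ has diameter $1$. $\square$

## 7. Two exponents: proof of Theorem 3

For smooth $u>0$, write $M=\int u$, $h=\max u$ and $D_\nu=\int u^\nu q_x^2$.

If $h\ge M$, then $\min u\le h/2$. There is then an interval on which $h/2\le u\le h$, and whose endpoints carry the values $h/2$ and $h$. Its length is at most $2M/h$. Hölder's inequality on this interval gives
$$h^{\gamma+5}\le C_\gamma M^3X_\gamma\qquad\text{if }h\ge M.\tag{22}$$

**Lemma 7.** *Let $0<\nu<3$, $\kappa\ge0$ and $k:=3\kappa-2\nu+1\ge-1$. Then, with $C=C(\nu,\kappa)$,*
$$X_\kappa\le CD_\nu^{2/3}\cdot\begin{cases}M^{(k+1)/3}&\text{if }k<0,\\ M^{1/3}\big(M^5D_\nu+M^{\nu+7}\big)^{k/(3(\nu+7))}&\text{if }k\ge0.\end{cases}$$

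*Proof.* We first show that, if $\gamma\in(-\frac12,1)$ or $\nu>\frac12$, then
$$X_\gamma\le CD_\nu^{2/3}N^{1/3},\qquad N=\int u^{3\gamma-2\nu+2}.\tag{23}$$
Hölder's inequality gives
$$\int u^\gamma|u_xq_x|\le D_\nu^{1/2}b_\gamma^{1/4}N^{1/4}.$$
For $\gamma\in(-\frac12,1)$, (23) now follows from (6) and (7). For $\nu>\frac12$, Lemma 3 with $\varepsilon=0$ and $\zeta=1$ gives
$$b_\gamma\le\Big(\int u^{\nu-4}u_x^6\Big)^{2/3}N^{1/3}\le CD_\nu^{2/3}N^{1/3},$$
and (8) gives the same bound for $a_\gamma$.

If $k<0$, then $\nu>\frac12$. Apply (23) with $\gamma=\kappa$, and use $\int u^{k+1}\le CM^{k+1}$.

If $k\ge0$, take $\gamma=(2\nu-1)/3$. This is admissible, since it lies in $(-\frac13,0]$ when $\nu\le\frac12$. Then $N=M$, and (22) and (23) give
$$h^{\nu+7}\le CM^5D_\nu+M^{\nu+7}.$$
The claim follows from $X_\kappa\le h^{k/3}X_\gamma$. $\square$

We now use (9) with $f_\varepsilon=u^n$, $g_\varepsilon=u^m$ and $\sigma=\varepsilon^3$. Put $\kappa=2m-n\ge0$. By Young's inequality and Lemma 1,
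$$\frac d{dt}\mathcal F=-D_n-\lambda\int u^mq_x\Lambda u_x\le-\frac12D_n+C\lambda^2X_\kappa.\tag{24}$$
We will prove the a priori bound
$$\sup_{t\le T}\mathcal F+\int_0^T(D_n+X_\kappa)\,dt\le C_T,\tag{25}$$
uniformly in $\varepsilon$.

**Case 1.** Apply Lemma 7 with $\nu=n$, so that $k=6m-5n+1$. The hypotheses give $-1\le k<n+7$. Hence $X_\kappa\le C(1+D_n)^\vartheta$ with $\vartheta<1$. Then (24) gives $\mathcal F'+\frac14D_n\le C$, and (25) follows.

**Case 2.** Here $k=n+7$, and Lemma 7 gives
$$X_\kappa\le C(n)M^2D_n+C(n,M)D_n^{2/3}.$$
We have $M\to\int u_0$ as $\varepsilon\to0$. If $|\lambda|\int u_0$ is small, we again obtain $\mathcal F'+\frac14D_n\le C$, and hence (25).

**Case 3.** Lemma 7 is not available for $\nu=3$. We compensate with a time-integrated bound on $1/\underline u$, where $\underline u=\min_xu$.

Let $H=\frac12\int u^{-1}$. By (6), (7) and Hölder's inequality,
$$H'=\int u_xq_x+\lambda\int u^{m-3}u_x\Lambda u_x\le-cX_0+CX_0^{3/4}\Big(\int u^{4m-10}\Big)^{1/4}.$$
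Since $-1\le4m-10<6$, we have
$$\int u^{4m-10}\le C(1+H)+Mh^{(4m-11)_+},\qquad(4m-11)_+<5.$$
By (22), $h^5\le C(1+X_0)$. Young's inequality now gives $H'+cX_0\le C(1+H)$. Hence
$$\sup_{t\le T}H+\int_0^TX_0\,dt\le C_T.$$

If $x_0$ is a minimum point of $u$, then $u(x)\le\underline u+X_0^{1/2}|x-x_0|^{3/2}$. So $u\le2\underline u$ on an interval of length $\min\{1,\underline u^{2/3}X_0^{-1/3}\}$. This implies $1/\underline u\le C(H+H^3X_0)$, and therefore
$$\int_0^T\underline u^{-1}\,dt\le C_T.\tag{26}$$

Now $\frac32\le\kappa<5$, so Lemma 7 applies for every $\nu\in(0,3)$. It gives $X_\kappa\le C(1+D_\nu)^\vartheta$, where
$$\vartheta=\frac23+\frac{(3\kappa-2\nu+1)_+}{3(\nu+7)}\ \longrightarrow\ \frac23+\frac{(3\kappa-5)_+}{30}<1\qquad\text{as }\nu\uparrow3.$$
Fix $\nu$ so close to $3$ that $\vartheta<1$ and $(3-\nu)\vartheta/(1-\vartheta)\le1$. Since $D_\nu\le\underline u^{\nu-3}D_3$, Young's inequality gives, for every $\eta>0$,
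$$X_\kappa\le\eta D_3+C_\eta(1+\underline u^{-1}).$$
With (24) and (26), this proves (25).

**Conclusion.** By (25) and Lemma 4, the approximations exist on $[0,1/\varepsilon]$. By Lemma 1,
$$\int\frac{J^2}{u^n}+\int u^\kappa|\Lambda u_x|^2\le C(D_n+X_\kappa).$$
Lemma 5 therefore gives a global weak solution. The proof of (25) is also valid for $\sigma=0$, so it bounds every smooth positive solution of (1) in $H^1$ on bounded time intervals. $\square$
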